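\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M_T}
\newcommand{\umM}{\overline{\operatorname{mdim}}_{\mathrm M}}
\newcommand{\lmM}{\underline{\operatorname{mdim}}_{\mathrm M}}
\newcommand{\umH}{\overline{\operatorname{mdim}}_{\mathrm H}}
\newcommand{\lmH}{\underline{\operatorname{mdim}}_{\mathrm H}}
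\newcommand{\mM}{\operatorname{mdim}_{\mathrm M}}
\newcommand{\mB}{\operatorname{mdim}_{\mathrm B}}
\newcommand{\mP}{\operatorname{mdim}_{\mathrm P}}
\newcommand{\urd}{\overline{\operatorname{rdim}}}
\newcommand{\lrd}{\underline{\operatorname{rdim}}}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title[Rate distortion dimension through covers]{Rate distortion dimension through covers: a problem of Lindenstrauss and Tsukamoto}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lindenstrauss and Tsukamoto, and Velozo and Velozo, asked when the upper
and lower metric mean dimensions of a dynamical system are the suprema
of the corresponding rate distortion dimensions of its invariant
measures. We give necessary and sufficient conditions for every system
and every compatible metric, by expressing both suprema through covers
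of Cartesian powers that use finitely many scales. When upper metric
mean dimension is finite, the upper supremum is also a mean packing
dimension, defined by countable decompositions of the phase space. Mean
Hausdorff dimension does not give the lower supremum, and the limit
defining it need not exist: any numbers $0\le\alpha\le\beta\le\gamma\le1$
are the lower mean Hausdorff, upper mean Hausdorff and rate distortion
dimensions of a minimal, uniquely ergodic subshift of $[0,1]^{\Z}$. The
subshifts satisfying the lower equality form a Borel set. Those
satisfying the upper equality form a complete analytic set, so that
equality admits no Borel criterion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Metric mean dimension can exceed the rate distortion dimension of every
invariant measure. Let $T$ be a continuous self-map of a nonempty compact
metric space $(X,d)$, let $\M$ be the set of invariant Borel probability
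measures, and let $R(\mu,\varepsilon)$ be the rate distortion function of
$\mu\in\M$. Under a mild condition on $d$, called tame growth,
Lindenstrauss and Tsukamoto~\cite{LT18} proved that
\begin{equation}\label{eq:LT}
 \umM(X)=\limsup_{\varepsilon\downarrow0}\sup_{\mu\in\M}
   \frac{R(\mu,\varepsilon)}{\log(1/\varepsilon)},\qquad
 \lmM(X)=\liminf_{\varepsilon\downarrow0}\sup_{\mu\in\M}
   \frac{R(\mu,\varepsilon)}{\log(1/\varepsilon)}.
\end{equation}
Here the measure may change with the scale. In
\cite[Problem~1.3]{LT19} they asked when the supremum and the limit can
be exchanged, that is, when
\begin{align}
 \umM(X)&=\sup_{\mu\in\M}\urd(\mu),\label{eq:upper}\\
 \lmM(X)&=\sup_{\mu\in\M}\lrd(\mu).\label{eq:lower}
\end{align}
The question was also posed by Velozo and Velozo~\cite[Section~6]{VV}.
The standard definitions are recalled in Section~\ref{sec:basic}.

We answer it by computing both suprema from covers alone. Metric mean
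dimension counts covers at one scale at a time. A single measure is
large at several scales precisely when the Cartesian powers of $X$
remain hard to cover after those scales are allowed to mix.

Earlier results concern special metrics or special systems. Both
equalities fail for the full shift over $\{0,1,\frac12,\frac13,\ldots\}$,
and both hold for some compatible metric on any system with the marker
property~\cite{LT19}. Liu, Pessil, Shi and \'Spiewak~\cite{LPSS}
recently identified the mean Hausdorff dimension of a full shift with
the supremum of the lower information dimensions of measures on its
alphabet. For variants of \eqref{eq:LT}, and for the exchange of limits
with other measure-theoretic quantities, see~\cite{GS,CP}.

\subsection*{Covers with finitely many scales}
For $m,N\ge1$, equip $X^m$ with the metric
\[
 \rho_{m,N}(x,y)=\frac1{mN}\sum_{j=1}^m\sum_{n=0}^{N-1}d(T^nx_j,T^ny_j).
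\]

\begin{definition}\label{def:Delta}
Let $S\subset\N=\{1,2,\ldots\}$ be finite and nonempty. For a compact
metric space $(Y,\rho)$, let $\dim_S(Y,\rho)$ be the infimum of the
$s\ge0$ for which there are a finite cover $(E_i)$ of $Y$ and integers
$k_i\in S$ with
\[
 \diam E_i<2^{-k_i},\qquad \sum_i2^{-sk_i}\le1.
\]
Put
\[
 \Delta(S)=\limsup_{N\to\infty}\frac{\dim_S(X^N,\rho_{N,N})}{N^2}.
\]
For an infinite set $A\subset\N$, let $\Delta(A)$ be the infimum of
$\Delta(S)$ over its finite nonempty subsets $S$.
\end{definition}

Enlarging the set of scales can only decrease $\Delta$. Hausdorff
covers with restricted diameters appear in~\cite{FFK,BK}, and
Austin~\cite{Austin} stabilized sofic entropy under Cartesian powers.

\begin{maintheorem}\label{thm:variational}
For every system $(X,T,d)$,
\[
 \sup_{\mu\in\M}\urd(\mu)=\sup_{A\subset\N\text{ infinite}}\Delta(A),
 \qquad
 \sup_{\mu\in\M}\lrd(\mu)=\sup_{A\subset\N\text{ cofinite}}\Delta(A).
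\]
Consequently, \eqref{eq:upper} holds if and only if for every
$s<\umM(X)$ some infinite set $A$ has $\Delta(A)>s$, and
\eqref{eq:lower} holds if and only if for every $s<\lmM(X)$ some
cofinite set $A$ has $\Delta(A)>s$.
\end{maintheorem}

Neither tame growth nor the marker property is assumed, and the
dimensions may be infinite. Example~\ref{ex:powers} shows that the
Cartesian powers cannot be omitted.

\subsection*{Countable decompositions}
The upper supremum has a second description, which takes place in $X$
itself. For $Z\subset X$ and $k\in\N$, let $h_k(Z)$ be the infimum of the
$a>0$ such that, for every $M$, there are a countable cover $(E_i)$ of
$Z$ and integers $N_i\ge M$ with
\[
 \diam(E_i,\rho_{1,N_i})<2^{-k},\qquad \sum_i2^{-aN_i}\le1.
\]
This is Bowen's entropy~\cite{Bowen} at a fixed resolution, formed with
averaged metrics; compare~\cite{Wang}. Define the Bowen metric mean
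dimension of $Z$ and the \emph{mean packing dimension} of $X$ by
\[
 \mB(Z)=\limsup_{k\to\infty}\frac{h_k(Z)}k,\qquad
 \mP(X)=\inf\Bigl\{\sup_j\mB(Z_j):X=\bigcup_{j=1}^\infty Z_j\Bigr\}.
\]
The second definition is modelled on Tricot's formula for packing
dimension~\cite{Tricot}.

\begin{maintheorem}\label{thm:packing}
If $\umM(X)<\infty$, then
\[
 \sup_{\mu\in\M}\urd(\mu)=\mP(X).
\]
In this case \eqref{eq:upper} fails if and only if $X$ is a countable
union of sets $Z_j$ with $\sup_j\mB(Z_j)<\umM(X)$.
\end{maintheorem}

The finiteness hypothesis is needed (Example~\ref{ex:infinite}).

\subsection*{Attainable values of mean Hausdorff dimension}
The known lower bound for the right side of \eqref{eq:lower} is the
dynamical Frostman lemma
\begin{equation}\label{eq:frostman}
 \umH(X)\le\sup_{\mu\in\M}\lrd(\mu),
\end{equation}
valid under tame growth~\cite[Theorem~3.11]{LT19}. A version with mean
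R\'enyi information dimension holds for all systems. For full shifts
that version is an equality, and the upper and lower mean Hausdorff
dimensions agree~\cite[Theorems~A and~B]{LPSS}. They also agree for the
homogeneous and self-similar systems of Tsukamoto~\cite{Tsukamoto}. Our
next result shows that both conclusions fail in general, even when there
is only one invariant measure.

A \emph{subshift} is a nonempty closed set $X\subset[0,1]^{\Z}$ with
$\sigma X=X$, where $\sigma$ is the left shift. It carries the metric
\begin{equation}\label{eq:metric}
 d(x,y)=\sum_{n\in\Z}2^{-|n|}|x_n-y_n|.
\end{equation}
Below, $X^m$ carries the product map and the maximum metric.

\begin{maintheorem}\label{thm:attain}
Let $0\le\alpha\le\beta\le\gamma\le1$. There is a minimal subshift $X$
with a unique invariant probability measure $\mu$ such that, for every
$m\ge1$,
\[
 \lmH(X^m)=m\alpha,\qquad \umH(X^m)=m\beta,\qquad
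 \rdim(\mu)=\mM(X)=\gamma.
\]
\end{maintheorem}

Thus the two sides of \eqref{eq:frostman} can be $0$ and $1$, and taking
Cartesian powers does not close the gap. The efficient covers in these
examples use scales that shrink as the orbit length grows. This is why
Definition~\ref{def:Delta} fixes $S$ before letting $N\to\infty$.

\subsection*{Complexity of the two equalities}
Both of our criteria for \eqref{eq:upper} quantify over an uncountable
family, of sets of scales or of decompositions. This cannot be avoided.
Let $\mathcal S$ be the compact space of subshifts with the Hausdorff
metric.

\begin{maintheorem}\label{thm:complexity}
The subshifts satisfying \eqref{eq:lower} form a Borel subset of
$\mathcal S$. The subshifts satisfying \eqref{eq:upper} form a complete
analytic subset of $\mathcal S$, which is therefore not Borel.
\end{maintheorem}

The reduction uses only full shifts of metric mean dimension $1$. The
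theorem parallels the result of Mattila and Mauldin~\cite{MM} that
Hausdorff dimension is a Borel function of a compact set and packing
dimension is not.

Section~\ref{sec:basic} contains the definitions and the main covering
estimate. Sections~\ref{sec:variational}--\ref{sec:complexity} prove the
four theorems in order. Section~\ref{sec:examples} treats examples and
states a remaining question.

\section{Basic estimates}
\label{sec:basic}

Logarithms have base $2$, and $D=\diam X$. We use the standard properties
of entropy $H$ and mutual information $I$; see~\cite{Gray}.

\subsection{Definitions}
Let $\#(Y,\rho,\varepsilon)$ be the least number of sets of diameter less
than $\varepsilon$ that cover $Y$. Tame growth means that
$\varepsilon^\delta\log\#(X,d,\varepsilon)\to0$ as $\varepsilon\downarrow0$,
for every $\delta>0$. It holds for subshifts, where
$\log\#(X,d,\varepsilon)=O(\log^2(1/\varepsilon))$. Write
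$d_N(x,y)=\max_{0\le n<N}d(T^nx,T^ny)$ and
\[
 e_k=\lim_{N\to\infty}\frac1N\log\#(X,d_N,2^{-k}).
\]
The metric mean dimensions $\umM(X)$ and $\lmM(X)$ of~\cite{LW} are the
upper and lower limits of $e_k/k$.

For $\mu\in\M$, the number $R(\mu,\varepsilon)$ is the infimum of
$I(\xi;Y)/L$ over all $L\ge1$ and all random variables $\xi\in X$ and
$Y=(Y_0,\ldots,Y_{L-1})\in X^L$ such that $\xi$ has law $\mu$ and
\[
 \E\,\frac1L\sum_{n=0}^{L-1}d(T^n\xi,Y_n)<\varepsilon.
\]
We call this expectation the \emph{distortion}. Put
$R_k(\mu)=R(\mu,2^{-k})$, which is nondecreasing in $k$. The rate
distortion dimensions $\urd(\mu)$ and $\lrd(\mu)$ of~\cite{KD} are the
upper and lower limits of $R_k(\mu)/k$. Choosing one orbit from each
member of a minimal cover gives $R_k(\mu)\le e_k$. Hence the inequality
``$\ge$'' always holds in \eqref{eq:upper} and \eqref{eq:lower}.

Let $\mathcal H^s_\varepsilon(Y,\rho)$ be the infimum of
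$\sum_i(\diam E_i)^s$ over countable covers by nonempty sets of diameter
less than $\varepsilon$, with $0^0=1$, and let
\[
 \dim_{\mathrm H}(Y,\rho,\varepsilon)
 =\sup\{s\ge0:\mathcal H^s_\varepsilon(Y,\rho)\ge1\}.
\]
The upper mean Hausdorff dimension~\cite{LT19} is
\[
 \umH(X)=\lim_{\varepsilon\downarrow0}\limsup_{N\to\infty}
 \frac{\dim_{\mathrm H}(X,d_N,\varepsilon)}N,
\]
and $\lmH(X)$ is defined with the lower limit in $N$. We omit the bars
when an upper and a lower dimension agree.

\subsection{Covers from a test function}
For $F:X\to\mathbb R$ and $x\in X^m$, write
\[
 \langle F\rangle_N(x)=\frac1{mN}\sum_{j=1}^m\sum_{n=0}^{N-1}F(T^nx_j).
\]
Put $k^+=k+\lfloor\sqrt k\rfloor$. The next lemma turns a bound on the rate
of one measure into a covering bound for all orbits on which one
continuous function has small average. That function is the usual dual
functional of rate distortion theory~\cite{Berger}.

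\begin{lemma}\label{lem:test}
For every $s>0$ there is $k_0(s)$ with the following property. Suppose
that $k\ge k_0(s)$, $\mu\in\M$ and
\begin{equation}\label{eq:small-rate}
 R_{k^+}(\mu)+2\le sk.
\end{equation}
Then there are a continuous function $F:X\to[0,\infty)$ with
$\int F\,d\mu<sk$ and constants $C,N_0$ such that, for all $m\ge1$ and
$N\ge N_0$, the set
\[
 G=\{x\in X^m:\langle F\rangle_N(x)\le sk\}
\]
is covered by at most $C2^{skmN}$ sets of $\rho_{m,N}$-diameter less than
$2^{-k}$.
\end{lemma}

\begin{proof}
Write $a=sk$ and $\varepsilon=2^{-k^+}$. Choose $k_0(s)$ so that $a\ge1$
and $9a\varepsilon\le2^{-k}$ for $k\ge k_0(s)$. Take $L,\xi,Y$ with
distortion less than $\varepsilon$ and $I(\xi;Y)<L(R_{k^+}(\mu)+1)$. Let
$q$ be the law of $Y$, and define
\[
 c(z,y)=\sum_{n=0}^{L-1}d(T^nz,y_n),\qquad
 F(z)=-\frac1L\log\int2^{-c(z,y)/\varepsilon}\,dq(y).
\]
Then $F$ is continuous and nonnegative. The bounded function
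$g(z,y)=LF(z)-c(z,y)/\varepsilon$ satisfies $\int2^g\,d(\mu\times q)=1$.
Since $I(\xi;Y)$ is the relative entropy of the law of $(\xi,Y)$ with
respect to $\mu\times q$, Jensen's inequality gives
$\E g(\xi,Y)\le I(\xi;Y)$. Therefore
\[
 \int F\,d\mu\le\frac{I(\xi;Y)}L+\frac{\E c(\xi,Y)}{L\varepsilon}
 <R_{k^+}(\mu)+2\le a.
\]

Choose $N_0\ge2L$ with $4LD/N_0<\varepsilon$. Let $N\ge N_0$ and
$t=\lfloor N/L\rfloor-1$. For $0\le r<L$, let $G_r$ be the set of
$x\in X^m$ with
\[
 \sum_{j=1}^m\sum_{i=0}^{t-1}LF(T^{r+iL}x_j)\le amN.
\]
The times $r+iL$ are distinct and less than $N$, and $F\ge0$. Averaging
over $r$ thus shows that $G\subset\bigcup_rG_r$.

Fix $r$, and let $Q$ be the product of $mt$ copies of $q$. For $x\in G_r$
and $y=(y^{j,i})\in(X^L)^{mt}$, put
\[
 \delta(x,y)=\frac1{mN}\sum_{j,i}c(T^{r+iL}x_j,y^{j,i}),\qquad
 B_x=\{y:\delta(x,y)\le2a\varepsilon\}.
\]
By Fubini's theorem and the definition of $G_r$,
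\[
 2^{-amN}\le\int2^{-mN\delta(x,y)/\varepsilon}\,dQ(y)
 \le Q(B_x)+2^{-2amN}.
\]
As $amN\ge1$, this gives $Q(B_x)\ge2^{-amN-1}$. The interval $[r,r+tL)$
lies in $[0,N)$ and omits fewer than $2L$ of its times. Hence
\[
 B_x\cap B_{x'}\ne\varnothing\quad\Longrightarrow\quad
 \rho_{m,N}(x,x')\le4a\varepsilon+2LD/N.
\]
A maximal subset of $G_r$ whose sets $B_x$ are disjoint has at most
$2^{amN+1}$ points. The closed balls of radius $4a\varepsilon+2LD/N$ about
these points cover $G_r$, and their diameters are less than
$9a\varepsilon\le2^{-k}$. The lemma follows with $C=2L$.
\end{proof}

\subsection{Subshifts and digit sets}
For the metric \eqref{eq:metric},
\begin{equation}\label{eq:cell}
 |x_n-y_n|\le2^{-k}\ \text{ for }-k\le n<N+k
 \quad\Longrightarrow\quad d_N(x,y)\le5\cdot2^{-k}<2^{3-k}.
\end{equation}
For a probability measure $\nu$ on $[0,1]$, let $H_k(\nu)$ be the entropy
of $\lfloor2^kz\rfloor$ when $z$ has law $\nu$. We include the proof of two
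standard estimates.

\begin{lemma}\label{lem:marginal}
Let $\mu$ be an invariant measure of a subshift, and let $\nu$ be the law
of its zeroth coordinate. Then $R_{k-3}(\mu)\le H_k(\nu)$ for $k\ge3$. If
$\mu=\nu^{\Z}$, then also $R_k(\mu)\ge H_k(\nu)-4$.
\end{lemma}

\begin{proof}
Partition the subshift according to the values $\lfloor2^kx_n\rfloor$,
$-k\le n<N+k$, and represent each nonempty cell by the orbit of one of
its points. The entropy is at most $(N+2k)H_k(\nu)$, so \eqref{eq:cell}
gives the first bound as $N\to\infty$.

For the second, let $L,\xi,Y$ have distortion less than $2^{-k}$. Put
$u_n=\lfloor2^k\xi_n\rfloor$ and $v_n=u_n-\lfloor2^k(Y_n)_0\rfloor$ for
$0\le n<L$. Then $\sum_n\E|v_n|\le2L$. Comparison with the distribution
$2^{-|i|}/3$ on $\Z$ gives $H(v_n)\le\E|v_n|+\log3$. Since the $u_n$ are
independent,
\[
 I(\xi;Y)\ge H(u_0,\ldots,u_{L-1})-\sum_nH(v_n)\ge L(H_k(\nu)-4).
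 \qedhere
\]
\end{proof}

For $Q\subset\N$, let
\[
 E_Q=\Bigl\{\sum_{l\in Q}b_l2^{-l}:b_l\in\{0,1\}\Bigr\},
\]
and let $\nu_Q$ be the measure on $E_Q$ given by independent fair digits.
We have
\begin{equation}\label{eq:entropies}
 H_k(\nu_Q)=|Q\cap[1,k]|,\qquad
 H_k(\nu)=o(k)\quad\text{if $\nu$ is purely atomic}.
\end{equation}
Indeed, if a finite set of $p$ points has mass at least $1-\eta$, then
$H_k(\nu)\le1+\log p+\eta(k+1)$. Finally, the upper and lower metric mean
dimensions of a full shift $K^{\Z}$ are the upper and lower box
dimensions of $K$~\cite[Theorem~5]{VV}.

\section{The variational principle}
\label{sec:variational}

Theorem~\ref{thm:variational} follows from two estimates for a prescribed
set of scales.

\subsection{From measures to covers}
In a cover with finitely many scales, one scale covers a definite
proportion of the mass. Concentration of the product measure extends
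this to a bound on the average distortion, as in the blowing-up method
of Ahlswede, G\'acs and K\"orner~\cite{AGK}.

\begin{proposition}\label{prop:lower}
For every nonempty $A\subset\N$ and every $\mu\in\M$,
\[
 \Delta(A)\ge\inf_{k\in A}\frac{R_{k-1}(\mu)}k.
\]
\end{proposition}

\begin{proof}
It suffices to treat a finite set $S$. Take $N$ so large that
$D\sqrt{|S|/N}<2^{-\max S}$, and let $s>\dim_S(X^N,\rho_{N,N})$. Choose a
cover $(E_i)$ and scales $k_i$ as in Definition~\ref{def:Delta}, with each
$E_i$ closed and nonempty. Let $\xi=(\xi_1,\ldots,\xi_N)$ have law $\mu^N$.
For some $k\in S$, the sets with $k_i=k$ cover $\xi$ with probability at
least $1/|S|$. Choosing a point in each of them gives a set
$\mathcal C\subset X^N$ with $|\mathcal C|\le2^{sk}$.

Let $f(x)$ be the $\rho_{N,N}$-distance from $x$ to $\mathcal C$. Changing
one coordinate of $x$ changes $f$ by at most $D/N$. The Efron--Stein
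inequality~\cite[Corollary~3.2]{BLM} therefore gives
$\Var f(\xi)\le D^2/N$. Since $f(\xi)<2^{-k}$ with probability at least
$1/|S|$, Chebyshev's inequality yields
\[
 \E f(\xi)\le2^{-k}+D\sqrt{|S|/N}<2^{1-k}.
\]

Let $W=(W_1,\ldots,W_N)$ be the first point of $\mathcal C$ nearest to
$\xi$, in a fixed order. Let $J$ be uniform on $\{1,\ldots,N\}$ and
independent of $\xi$. Then $\xi_J$ has law $\mu$ and is independent of $J$.
The word $Y=(T^nW_J)_{0\le n<N}$ has distortion $\E f(\xi)$ with respect to
$\xi_J$. Hence
\[
 NR_{k-1}(\mu)\le I(\xi_J;W,J)=\frac1N\sum_{j=1}^NI(\xi_j;W)
 \le\frac{I(\xi;W)}N\le\frac{sk}N,
\]
where the second inequality uses the independence of the $\xi_j$. Thus
$s/N^2\ge\min_{k\in S}R_{k-1}(\mu)/k$ for all large $N$.
\end{proof}

\subsection{From covers to measures}

\begin{proposition}\label{prop:upper}
Let $s>0$, and let $A$ be a nonempty set of integers $k\ge k_0(s)$. If
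$\Delta(A)>s$, then there is $\mu\in\M$ such that
\[
 R_{k^+}(\mu)>sk-2\qquad\text{for every }k\in A.
\]
\end{proposition}

\begin{proof}
Suppose not. Then each $\mu\in\M$ satisfies \eqref{eq:small-rate} for some
$k\in A$, and Lemma~\ref{lem:test} supplies a test function. Since $\M$ is
weak$^*$ compact, there are finitely many such scales $k_1,\ldots,k_p$ and
functions $F_1,\ldots,F_p$ for which the open set of probability measures
\[
 \mathcal U=\bigcup_{i=1}^p\Bigl\{\nu:\int F_i\,d\nu<sk_i\Bigr\}
\]
contains $\M$.

Consider the measures $N^{-2}\sum_{j=1}^N\sum_{n=0}^{N-1}\delta_{T^nx_j}$
with $x\in X^N$. Any limit of such measures along which $N\to\infty$ is
invariant. By compactness of the complement of $\mathcal U$, they all
belong to $\mathcal U$ once $N$ is large. For these $N$,
\[
 X^N=\bigcup_{i=1}^p\{x:\langle F_i\rangle_N(x)\le sk_i\}.
\]
Cover the $i$th set as in Lemma~\ref{lem:test}, with $m=N$ and constant
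$C_i$, and assign the scale $k_i$ to the members of that cover. For $t>s$,
the total cost at exponent $tN^2$ is at most
\[
 \sum_{i=1}^pC_i2^{(s-t)k_iN^2}\longrightarrow0.
\]
Hence $\Delta(A)\le\Delta(\{k_1,\ldots,k_p\})\le s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variational}]
Let $\mu\in\M$. The set $A=\{k:R_{k-1}(\mu)\ge sk\}$ is infinite if
$s<\urd(\mu)$, and cofinite if $s<\lrd(\mu)$. In either case
Proposition~\ref{prop:lower} gives $\Delta(A)\ge s$. This proves ``$\le$''
in both identities.

Conversely, let $A$ be infinite and $0<s<\Delta(A)$. Removing the elements
below $k_0(s)$ does not decrease $\Delta(A)$. By
Proposition~\ref{prop:upper}, some $\mu\in\M$ has $R_{k^+}(\mu)>sk-2$ for
all large $k\in A$. Since $k^+/k\to1$, we obtain $\urd(\mu)\ge s$. Suppose
in addition that $A$ is cofinite. For large $l$, let $k$ be the largest
integer with $k^+\le l$. Then $k/l\to1$ and $R_l(\mu)>sk-2$, so
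$\lrd(\mu)\ge s$.

The stated criteria follow because ``$\ge$'' always holds in
\eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\section{Mean packing dimension}
\label{sec:packing}

We first bound the rate of a measure by the entropy of any set of large
outer measure. The proof uses the standard parsing of an orbit into good
blocks~\cite{Shields} and does not require ergodicity.

\begin{lemma}\label{lem:parsing}
For $\mu\in\M$, $Z\subset X$ and $k\ge2$,
\[
 R_{k-2}(\mu)\le h_k(Z)+3+(1-\mu^*(Z))e_k,
\]
where $\mu^*$ is the outer measure of $\mu$.
\end{lemma}

\begin{proof}
We may assume that $Z\ne\varnothing$. Let $a>h_k(Z)$, and combine the
covers supplied by the definition for $M=1,2,\ldots$. After taking
closures, we obtain a countable family of nonempty closed sets $E_i$ and
integers $N_i\ge1$ with
\[
 \diam(E_i,\rho_{1,N_i})<2^{-k},\qquad \sum_i2^{-(a+1)N_i}\le1,
\]
such that $U=\bigcap_M\bigcup_{N_i\ge M}E_i$ contains $Z$. Put
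\[
 V=\bigcup_{t\ge0}T^{-t}U,\qquad V_\infty=\bigcap_{n\ge0}T^{-n}V.
\]
Since $T^{-1}V\subset V$ and $\mu$ is invariant,
$\mu(V_\infty)=\mu(V)\ge\mu^*(Z)$.

Call a pair $(t,i)$ with $t\ge0$ \emph{admissible} if $tD\le2^{-k}N_i$, and
give it length $t+N_i$. The sets $T^{-t}E_i$ of the admissible pairs cover
$V$. Choose a finite nonempty list of admissible pairs whose sets have a
union $V'$ with $D\mu(V\setminus V')<2^{-k}$. Let $L$ be the largest length
in the list. Add a blank symbol of length $1$. The lengths $\ell$ of all
these symbols satisfy
\begin{equation}\label{eq:kraft}
 \sum2^{-(a+3)\ell}
 \le\frac18+\frac14\sum_{t\ge0}8^{-t}\sum_i2^{-(a+1)N_i}<1.
\end{equation}

Fix a large $N$. For $x\in V_\infty$, read the orbit from time $0$. At time
$n$, if $n\le N-L$ and $T^nx\in V'$, write the first pair $(t,i)$ in the
list with $T^{n+t}x\in E_i$. Otherwise write a blank. Advance by the length
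of the symbol, and stop at time $N$. No string of total length $N$ is a
proper prefix of another. By \eqref{eq:kraft} and Kraft's inequality,
there are at most $2^{(a+3)N}$ such strings.

Fix points $z\in X$ and $z_i\in E_i$. Replace each blank by $z$, and each
pair $(t,i)$ by $t$ copies of $z$ followed by
$z_i,Tz_i,\ldots,T^{N_i-1}z_i$. This gives a word $Y(x)\in X^N$. The total
error on the block of a pair is at most
$tD+2^{-k}N_i\le2^{1-k}(t+N_i)$. Blanks occur only at the last $L$ times
and at times $n$ with $T^nx\in V\setminus V'$.

For $x\notin V_\infty$, let $Y(x)$ be the orbit segment of a point within
$d_N$-distance $2^{-k}$ of $x$, chosen measurably from a fixed set of at
most $\#(X,d_N,2^{-k})$ points. If $\xi$ has law $\mu$, the distortion of
$Y(\xi)$ is at most
\[
 2^{1-k}+DL/N+D\mu(V\setminus V')<2^{2-k}
\]
for large $N$. Conditioning on the event $\xi\in V_\infty$ gives
\[
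 I(\xi;Y(\xi))\le H(Y(\xi))
 \le1+(a+3)N+(1-\mu^*(Z))\log\#(X,d_N,2^{-k}).
\]
Divide by $N$, let $N\to\infty$, and then let $a\downarrow h_k(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
\emph{Lower bound for $\mP(X)$.}
Let $X=\bigcup_jZ_j$ with $\mB(Z_j)\le s$ for every $j$, and let
$\mu\in\M$ and $\eta>0$. Outer measure is continuous along increasing
unions, so some finite union $Z=Z_1\cup\cdots\cup Z_p$ has
$\mu^*(Z)>1-\eta$. Moreover, $h_k(Z)=\max_{j\le p}h_k(Z_j)$. Indeed, the
union of $p$ covers has cost at most $p$, and any increase of the exponent
absorbs this factor when $M$ is large. Lemma~\ref{lem:parsing} now gives
\[
 \urd(\mu)\le s+\eta\,\umM(X).
\]
Since $\umM(X)$ is finite, letting $\eta\downarrow0$ proves
$\urd(\mu)\le\mP(X)$.

\emph{Upper bound for $\mP(X)$.}
We group points by their empirical measures, following
Bowen~\cite{Bowen}. Let $s>\sup_\mu\urd(\mu)$. For $j\ge k_0(s)$, let
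$\mathcal N_j$ be the set of $\mu\in\M$ satisfying \eqref{eq:small-rate}
for all $k\ge j$. These sets cover $\M$. Let $Z_j$ consist of the points
$x$ for which the sequence $N^{-1}\sum_{n<N}\delta_{T^nx}$ has a limit
point in $\mathcal N_j$. Then $X=\bigcup_jZ_j$.

Fix $k\ge j$, and apply Lemma~\ref{lem:test} to each $\mu\in\mathcal N_j$.
By the Lindel\"of property, there are countably many of the resulting
functions $F_i$ such that each $\mu\in\mathcal N_j$ has
$\int F_i\,d\mu<sk$ for some $i$. For any choice of integers $M_i$, it
follows that
\[
 Z_j\subset\bigcup_i\bigcup_{N\ge M_i}
 \{x\in X:\langle F_i\rangle_N(x)\le sk\}.
\]
Take the $M_i$ large and cover these sets by Lemma~\ref{lem:test} with
$m=1$. At an exponent $a>sk$, the cost is at most
\[
 \sum_iC_i\sum_{N\ge M_i}2^{(sk-a)N}.
\]
Given $M$, we can choose $M_i\ge M$ so that this sum is at most $1$. Thus
$h_k(Z_j)\le sk$ for every $k\ge j$, and $\mP(X)\le s$.

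The criterion for the failure of \eqref{eq:upper} is now the statement
$\mP(X)<\umM(X)$.
\end{proof}

\section{Digit arrays and attainable values}
\label{sec:attain}

We prove Theorem~\ref{thm:attain} by prescribing which binary digits of
each coordinate may be nonzero. A given block of digits will be thinned
at only a small proportion of the coordinates, so the invariant measure
does not detect the loss. Every orbit segment of a suitable length will
nevertheless be thinned throughout on some block.

\subsection{A uniquely ergodic system of arrays}
We regard $\omega\in\{0,1\}^{\Z\times\N}$ as an array with columns
$n\in\Z$ and rows $l\in\N$, on which the shift acts horizontally. The next
lemma adapts Grillenberger's construction by permutations of
words~\cite{Grillenberger}.

\begin{lemma}\label{lem:arrays}
Let $P\subset\Z\times\N$, and suppose that each row
$P_l=\{n:(n,l)\in P\}$ is periodic. There are a minimal, uniquely ergodic
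system $\Omega\subset\{0,1\}^{\Z\times\N}$ and a Borel probability measure
$\nu$ on $\Omega$, not necessarily invariant, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\omega\in\Omega$ and $k\in\N$, the first $k$ rows of
$\omega$ vanish outside some horizontal translate of $P$.
\item If $I\subset\Z$ is a finite interval and
$\Gamma\subset P\cap(I\times\N)$ is finite, then every assignment of values
on $\Gamma$ has $\nu$-probability at most $2^{15|I|-|\Gamma|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.}
We define sets $\mathcal W_k$ of words with $k$ rows and columns
$0,\ldots,\ell_k-1$. Let $\ell_0=1$, and let $\mathcal W_0$ consist of the
single word with no rows. Given $\mathcal W_{k-1}$, choose a multiple
$n_k\ge2^k$ of $2|\mathcal W_{k-1}|$ such that $\ell_k=n_k\ell_{k-1}$ is a
period of $P_k$. A word belongs to $\mathcal W_k$ if its last row vanishes
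outside $P_k$ and its first $k-1$ rows are a concatenation of $n_k$ words
of $\mathcal W_{k-1}$, with every word of $\mathcal W_{k-1}$ used equally
often.

Let $\Omega_0$ consist of the arrays whose first $k$ rows, cut at the
multiples of $\ell_k$, give words of $\mathcal W_k$, for every $k$. Let
$\theta_k$ be the law of the following random array. Its first $k$ rows
are formed from independent uniform words of $\mathcal W_k$ placed at the
multiples of $\ell_k$. Its other entries are independent fair bits on $P$
and zero off $P$. Let $\nu$ be a weak$^*$ limit point of $(\theta_k)$.
Then $\nu(\Omega_0)=1$. Define $\Omega$ as the closure of the union of all
shifts of $\Omega_0$.

For each $k$, the first $k$ rows of every $\omega\in\Omega$ are a shifted
concatenation of words of $\mathcal W_k$. Since $\ell_k$ is a common period
of $P_1,\ldots,P_k$, this proves (i).

\emph{Unique ergodicity and minimality.}
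Fix a finite pattern of width $w$, contained in the first $k$ rows. Let
$f_k$ be its mean number of occurrences in a word of $\mathcal W_k$,
divided by $\ell_k$. Each word of $\mathcal W_{k+1}$ uses all words of
$\mathcal W_k$ equally often. Hence the upper and lower frequencies of the
pattern in any $\omega\in\Omega$ are within $w/\ell_k$ of $f_k$. Letting
$k\to\infty$ shows that all invariant measures agree.

If the pattern occurs in $\Omega$, then for large $k$ it occurs in a
concatenation of two words of $\mathcal W_k$. Any two such words, equal or
not, are adjacent in some word of $\mathcal W_{k+1}$, and that word occurs
in every word of $\mathcal W_{k+2}$. The pattern therefore occurs with
bounded gaps in every element of $\Omega$, so $\Omega$ is minimal.

\emph{Mass estimate.}
The law of $t$ draws without replacement from $n$ objects has density at
most
\[
 \prod_{i=0}^{t-1}\frac n{n-i}
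 \le\exp\Bigl(-n\int_0^{t/n}\ln(1-u)\,du\Bigr)\le e^{t^2/n}
\]
with respect to the law of $t$ draws with replacement. The measures
$\theta_k$ and $\theta_{k-1}$ differ only in this way: within each block of
length $\ell_k$, the words of $\mathcal W_{k-1}$ are drawn from a multiset
of size $n_k$ without replacement under $\theta_k$, and with replacement
under $\theta_{k-1}$.

Let $B$ be an event depending only on the columns in a nonempty interval
$I$, and suppose that $I$ meets $t_k$ blocks of length $\ell_{k-1}$. Then
\[
 \theta_k(B)\le\exp\bigl(\min\{t_k,t_k^2/n_k\}\bigr)\,\theta_{k-1}(B).
\]
If $\ell_{k-1}\le|I|$, then $t_k\le3|I|/\ell_{k-1}$; otherwise $t_k\le2$.
Since $\ell_{k-1}\ge2^{k-1}$ and $n_k\ge2^k$, the exponents have sum at most
$6|I|+4\le10|I|$. Thus $\theta_k(B)\le2^{15|I|}\theta_0(B)$ for all $k$. An
assignment on $\Gamma$ defines an open and closed set of
$\theta_0$-measure $2^{-|\Gamma|}$, and (ii) follows in the limit.
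\end{proof}

\subsection{Proof of Theorem~\ref{thm:attain}}

\begin{proof}
\emph{Construction.}
For $0\le u\le1$, let $Q_u$ be the set of $l\in\N$ for which the fractional
part of $l\sqrt2$ is less than $u$. These sets increase with $u$, and
$|Q_u\cap[1,k]|=uk+o(k)$.

For each $j\ge3$, list the subsets of $\Z/j^2\Z$ with $2j$ elements as
$J_{j,1},\ldots,J_{j,p_j}$, so that $p_j\le2^{j^2}$. Starting from an
integer $k_{j,0}$, put
\[
 k_{j,i}=j^ik_{j,0}\quad(1\le i\le p_j),\qquad K_j=k_{j,p_j}.
\]
The rows in $(k_{j,0},K_j]$ form \emph{level $j$}. Set
\[
 (u_j,M_j)=
 \begin{cases}
 (\alpha,\ 3jK_j),&j\text{ even},\\
 (\beta,\ 3(j+2)K_{j+2}),&j\text{ odd},
 \end{cases}
 \qquad
 N_j=\prod_{\substack{4\le i\le j\\ i\text{ even}}}i^2M_i
 \quad(j\text{ even}).
\]
Choose the integers $k_{j,0}\ge j^2$ successively so that
\begin{equation}\label{eq:growth}
 k_{j+1,0}>K_j\quad(j\ge3),\qquad
 k_{j+2,0}\ge jN_j\quad(j\text{ even}).
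\end{equation}
This is possible because $N_j$ depends only on the levels up to $j$.

Define $P$ as follows. If, for some $j\ge3$ and $1\le i\le p_j$,
\begin{equation}\label{eq:thin}
 k_{j,i-1}<l\le k_{j,i}\qquad\text{and}\qquad
 \lfloor n/M_j\rfloor\bmod j^2\in J_{j,i},
\end{equation}
then $(n,l)\in P$ exactly when $l\in Q_{u_j}$. For all other pairs,
$(n,l)\in P$ exactly when $l\in Q_\gamma$. Thus
\[
 \Z\times Q_\alpha\subset P\subset\Z\times Q_\gamma.
\]
A row of level $j$ has period $j^2M_j$, and a row in no level is constant.
Let $\eta(l)=2/j$ if $l$ is in level $j$, and $\eta(l)=0$ if $l$ is in no
level. This is the proportion of columns at which \eqref{eq:thin} holds.
Since $\eta(l)\to0$,
\begin{equation}\label{eq:density}
 \sum_{l\in Q_u,\ l\le k}(1-\eta(l))=uk+o(k)\qquad(0\le u\le1).
\end{equation}

Take $\Omega$ and $\nu$ from Lemma~\ref{lem:arrays}. Define
$\pi(\omega)_n=\sum_l\omega(n,l)2^{-l}$, and put $X=\pi(\Omega)$ and
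$\lambda=\pi_*\nu$. As a factor of $\Omega$, the subshift $X$ is minimal
and uniquely ergodic.

Write $a_n(k)=|\{l\le k:(n,l)\in P\}|$. Let $E\subset X$ be a Borel set of
$d_N$-diameter at most $2^{-k}$. For $0\le n<N$, its $n$th projection meets
at most three closed dyadic intervals of length $2^{-k}$. There are
therefore at most three choices for the first $k$ entries in column $n$
of an array in $\pi^{-1}E$. Lemma~\ref{lem:arrays}(ii) gives
\begin{equation}\label{eq:mass-one}
 \log\lambda(E)\le17N-\sum_{0\le n<N}a_n(k).
\end{equation}
With $h=\lfloor k/2\rfloor$, the projections to the coordinates
$-h\le n<0$ have diameter at most $2^{-h}$. The same argument gives
\begin{equation}\label{eq:mass-two}
 \log\lambda(E)\le17h-\sum_{-h\le n<0}a_n(h).
\end{equation}

\emph{Metric mean dimension and rate distortion dimension.}
Since $X\subset E_{Q_\gamma}^{\Z}$, \eqref{eq:cell} gives
$e_{k-3}\le|Q_\gamma\cap[1,k]|$. By \eqref{eq:mass-one} and
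\eqref{eq:density}, $e_k\ge\gamma k-o(k)$. Hence $\mM(X)=\gamma$. Because
$X$ has a single invariant measure $\mu$, \eqref{eq:LT} yields
$\rdim(\mu)=\gamma$.

\emph{Upper bounds for mean Hausdorff dimension.}
Fix $m\ge1$. Let $j\ge m$ be large, and suppose that
\begin{equation}\label{eq:range}
 jK_j\le N\le M_j/3.
\end{equation}
Lift a point of $X^m$ to $m$ arrays in $\Omega$, and apply
Lemma~\ref{lem:arrays}(i) to their first $K_j$ rows. The interval
$[-K_j,N+K_j)$ has at most $M_j$ elements. On any translate of it, the
function $\lfloor n/M_j\rfloor$ takes at most two values. The $m$ arrays
thus involve at most $2m\le2j$ residues modulo $j^2$, and some $J_{j,i}$
contains all of them. For this $i$, and throughout $[-K_j,N+K_j)$, all $m$
arrays vanish in the rows of $(k_{j,i-1},k_{j,i}]\setminus Q_{u_j}$.

Put $k=k_{j,i}$. Among the first $k$ rows, at most
$k/j+|Q_{u_j}\cap[1,k]|$ remain. By \eqref{eq:cell}, the points of $X^m$
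corresponding to $i$ are covered by at most
\[
 2^{m(N+2k)(k/j+|Q_{u_j}\cap[1,k]|)}\le2^{(u_j+o(1))mNk}
\]
sets of $d_N$-diameter less than $2^{3-k}$. Here we used $k\le N/j$, and
$o(1)$ tends to zero as $j\to\infty$, uniformly in $i$ and $N$. Fix
$\delta>0$ and $0<\varepsilon<1$. For large $j$, summing over $i$ gives
\[
 \mathcal H^{(u_j+\delta)mN}_\varepsilon(X^m,d_N)
 \le2^{j^2}\,2^{-\delta mNk_{j,0}/2}<1.
\]
Thus $\dim_{\mathrm H}(X^m,d_N,\varepsilon)\le(u_j+\delta)mN$ under
\eqref{eq:range}. For even $j$, that condition holds at $N=jK_j$. For odd
$j$, it holds on $[jK_j,(j+2)K_{j+2}]$, and these intervals contain all
large integers. Therefore
\[
 \lmH(X^m)\le m\alpha,\qquad \umH(X^m)\le m\beta.
\]

\emph{Lower bounds for mean Hausdorff dimension.}
Suppose that, for some $t>0$, $k_1$ and $N$,
\begin{equation}\label{eq:mass-goal}
 \lambda(E)\le2^{-t(k+1)N}
 \quad\text{whenever }k\ge k_1\text{ and }\diam(E,d_N)\le2^{-k}.
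\end{equation}
A closed set $E\subset X^m$ lies in the product of its projections. Hence
$\lambda^m(E)\le\diam(E,d_N)^{tmN}$ whenever its diameter is less than
$2^{-k_1}$. Summing over a cover gives
$\dim_{\mathrm H}(X^m,d_N,2^{-k_1})\ge tmN$.

If $0<t<\alpha$, then $a_n(k)\ge|Q_\alpha\cap[1,k]|\ge t(k+1)+17$ for all
$n$ and all large $k$. By \eqref{eq:mass-one}, condition
\eqref{eq:mass-goal} holds for every $N$ with a fixed $k_1$. This proves
$\lmH(X^m)\ge m\alpha$.

Finally, let $0<t<\beta$, and take $N=N_j$ with $j$ even. If $l\in Q_\beta$
lies in no even level, then $P_l=\Z$. If it lies in an even level up to
$j$, then $N_j$ is a period of $P_l$, so $P_l$ contains at least
$(1-\eta(l))N_j$ points of $[0,N_j)$. By \eqref{eq:density}, there is $k_1$,
independent of $j$, such that
\[
 \sum_{0\le n<N_j}a_n(k)\ge N_j\bigl(t(k+1)+17\bigr)
 \qquad(k_1\le k\le k_{j+2,0}).
\]
For these $k$, \eqref{eq:mass-one} gives the bound in
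\eqref{eq:mass-goal}.

Now let $k>k_{j+2,0}$ and $h=\lfloor k/2\rfloor$. The interval
$(K_j,k_{j+2,0}/2]$ meets no even level. Using \eqref{eq:growth} and
$K_j\le N_j$, we obtain, for large $j$ and every $n$,
\[
 a_n(h)\ge|Q_\beta\cap(K_j,k_{j+2,0}/2]|
 \ge(\beta j/3-1)N_j\ge4N_j+17.
\]
Then \eqref{eq:mass-two} gives
$\lambda(E)\le2^{-4hN_j}\le2^{-t(k+1)N_j}$. Hence \eqref{eq:mass-goal}
holds at $N=N_j$ for all large even $j$, and $\umH(X^m)\ge m\beta$.
\end{proof}

\section{Descriptive complexity}
\label{sec:complexity}

We use the classical fact that the trees on $\N$ with an infinite branch
form a complete analytic set~\cite[Theorem~27.1]{Kechris}. Put
\[
 B_j=\{l\in\N:j!<l\le(j+1)!\},\qquad
 B(A)=\bigcup_{j\in A}B_j\quad(A\subset\N),
\]
and let $K_*=\{0\}\cup\{1/\log n:n\ge2\}$. This set is compact and
countable. It has box dimension $1$, since for small $\varepsilon$ it is
$\varepsilon$-dense in $[0,1/\log(1/\varepsilon)]$.

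\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
\emph{Measurability.}
The diameter inequalities in Definition~\ref{def:Delta} are strict. An
admissible cover of $X^N$ can therefore be enlarged to one by open
subsets of $([0,1]^{\Z})^N$ with the same scales. It then covers $(X')^N$
for all subshifts $X'$ near $X$. Hence $X\mapsto\dim_S(X^N,\rho_{N,N})$ is
upper semicontinuous, and $\Delta(S)$ is a Borel function of $X$ for each
finite $S$. The same argument shows that $\umM$ and $\lmM$ are Borel.

There are only countably many finite or cofinite sets of integers. By
Theorem~\ref{thm:variational}, \eqref{eq:lower} is therefore a Borel
condition. By the same theorem, \eqref{eq:upper} holds exactly when, for
each rational $s$, either $s\ge\umM(X)$ or there is an infinite $A$ with
$\Delta(S)\ge s$ for all finite nonempty $S\subset A$. The last alternative
is the projection of a Borel subset of $\mathcal S\times\{0,1\}^{\N}$. So
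\eqref{eq:upper} defines a countable intersection of analytic sets, which
is analytic.

\emph{Completeness.}
Enumerate the finite sequences of natural numbers by $\N$, so that a tree
$\tau$ becomes a subset of $\N$. Call $A\subset\tau$ a chain if its elements
are pairwise comparable under extension. Define
\[
 K_\tau=K_*\cup\bigcup_{A\subset\tau\text{ a chain}}E_{B(A)}.
\]
The chains form a closed subset of $\{0,1\}^{\N}$, so $K_\tau$ is compact.
Subsets of chains are chains. Hence, if $\tau$ and $\tau'$ agree on
$\{1,\ldots,j\}$, then $K_\tau$ and $K_{\tau'}$ are within Hausdorff
distance $2^{-(j+1)!}$. Thus $\tau\mapsto K_\tau^{\Z}$ is a continuous map
into $\mathcal S$. Since $K_*\subset K_\tau\subset[0,1]$, we always have
$\mM(K_\tau^{\Z})=1$.

If $\tau$ has no infinite branch, all its chains are finite and $K_\tau$ is
countable. Lemma~\ref{lem:marginal} and \eqref{eq:entropies} give
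$\urd(\mu)=0$ for every invariant measure, so \eqref{eq:upper} fails. If
$\tau$ has an infinite branch, let $A$ be its set of nodes and let
$\mu=\nu_{B(A)}^{\Z}$. For $j\in A$ and $k=(j+1)!$, the same estimates give
\[
 R_k(\mu)\ge|B_j|-4=\frac{jk}{j+1}-4.
\]
Hence $\urd(\mu)=1$, and \eqref{eq:upper} holds.
\end{proof}

\section{Examples and further questions}
\label{sec:examples}

\subsection{The two equalities}

\begin{example}[Neither equality implies the other]
\label{ex:independent}
Let $Q=\bigcup_{j\text{ odd}}B_j$. The full shift over $K_*\cup E_Q$
satisfies \eqref{eq:upper} but not \eqref{eq:lower}. The full shift over
$\bigcup_{j\text{ odd}}E_{B_j}$ satisfies \eqref{eq:lower} but not
\eqref{eq:upper}.
\end{example}

\begin{proof}
The set $Q$ has upper density $1$ and lower density $0$. The first shift
has metric mean dimension $1$, and $\urd(\nu_Q^{\Z})=1$. Every measure
$\nu$ on its alphabet satisfies $H_k(\nu)\le|Q\cap[1,k]|+o(k)$, so all lower
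rate distortion dimensions vanish by Lemma~\ref{lem:marginal}.

The second alphabet is compact and countable, so all rate distortion
dimensions vanish. The scales $2^{-(j+1)!}$, with $j$ odd and with $j$
even, show that its upper and lower box dimensions are $1$ and $0$.
\end{proof}

\begin{example}[Convex systems]
Let $X$ be a compact convex subset of a normed space, with the induced
metric, and let $T$ be affine. If $X$ has tame growth, then
\eqref{eq:upper} and \eqref{eq:lower} hold, and one measure attains both
suprema. This applies to every convex subshift.
\end{example}

\begin{proof}
Choose $\mu_k\in\M$ with $R_k(\mu_k)\ge\sup_{\nu\in\M}R_k(\nu)-1$, and let
$\xi_k$ be independent with laws $\mu_k$. Put $c_k=1/(k(k+1))$. The law
$\mu$ of $\xi=\sum_kc_k\xi_k$ is invariant.

Let $Y$ have distortion less than $c_k2^{-k-1}$ with respect to $\xi$. We
may take $Y$ conditionally independent of $(\xi_j)_j$ given $\xi$. Let
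$Y_n'$ be a measurably chosen point of $X$ nearest to
$c_k^{-1}(Y_n-\sum_{j\ne k}c_jT^n\xi_j)$. Then $Y'$ has distortion less
than $2^{-k}$ with respect to $\xi_k$, and
\[
 I(\xi_k;Y')\le I\bigl(\xi_k;Y\mid(\xi_j)_{j\ne k}\bigr)\le I(\xi;Y).
\]
Thus $R(\mu,c_k2^{-k-1})\ge R_k(\mu_k)$ for every $k$, and the assertion
follows from \eqref{eq:LT}.
\end{proof}

\subsection{Limits of the covering formulas}
For a finite or countable convex combination of invariant measures with
positive weights, conditioning on the index of the component gives
\begin{equation}\label{eq:mixture}
 R\Bigl(\sum_ip_i\mu_i,\varepsilon\Bigr)\ge\sum_ip_iR(\mu_i,\varepsilon/p_i).
\end{equation}
Indeed, the index $J$ may be taken conditionally independent of $Y$ given
$\xi$. Then $I(\xi;Y)\ge I(\xi;Y\mid J)$, and the distortion given $J=i$ is
less than $\varepsilon/p_i$.

\begin{example}[Cartesian powers are needed]
\label{ex:powers}
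Let $Q$ be as in Example~\ref{ex:independent}, and let
$X=E_Q^{\Z}\cup E_{\N\setminus Q}^{\Z}$. Then $\sup_\mu\lrd(\mu)\ge\frac12$,
but for every cofinite $A$,
\[
 \inf_{S\subset A\text{ finite}}\ \limsup_{N\to\infty}
 \frac{\dim_S(X,\rho_{1,N})}N=0.
\]
\end{example}

\begin{proof}
Let $\mu$ be the average of $\nu_Q^{\Z}$ and $\nu_{\N\setminus Q}^{\Z}$. By
\eqref{eq:mixture} and Lemma~\ref{lem:marginal}, $R_{k+1}(\mu)\ge k/2-4$.
For large even $j$, take $S=\{(j+1)!-3,\ (j+2)!-3\}$. Using
\eqref{eq:cell}, cover $E_Q^{\Z}$ at the first scale and
$E_{\N\setminus Q}^{\Z}$ at the second. The displayed upper limit is then at
most $2/j$.
\end{proof}

\begin{example}[Finiteness is needed in Theorem~\ref{thm:packing}]
\label{ex:infinite}
There is a system with $\mP(X)=0$ and an invariant measure of infinite
rate distortion dimension.
\end{example}

\begin{proof}
In $\ell^\infty$, let $\Lambda_j$ consist of $2^{4^j}$ coordinate vectors
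multiplied by $2^{-j}$, using different coordinates for different $j$. Let
$X=\{0\}^{\Z}\cup\bigcup_{j\ge1}\Lambda_j^{\Z}$, with the shift and the
metric \eqref{eq:metric} formed from the norm. This space is compact. Each
piece has finite topological entropy, so $\mP(X)=0$.

Let $\mu_j$ be the uniform product measure on $\Lambda_j^{\Z}$. A point of
$\Lambda_j$ has distance at least $2^{-j}$ from every other letter. Fano's
inequality therefore gives $R_{j+1}(\mu_j)\ge4^j/2-1$. By
\eqref{eq:mixture}, the measure $\mu=\sum_j2^{-j}\mu_j$ has
$R_{2j+1}(\mu)\ge2^{j-1}-1$ for every $j$.
\end{proof}

\subsection{A further question}
The construction in Section~\ref{sec:attain} relies on long periodic
constraints, which have no counterpart in the full shifts of~\cite{LPSS}.
We do not know how much freedom to join orbit segments restores equality
in \eqref{eq:frostman}.

\begin{question}
Let $X\subset[0,1]^{\Z}$ be a subshift with Bowen's specification property.
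Is $\lmH(X)=\sup_\mu\lrd(\mu)$?
\end{question}

\end{document}
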